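\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sw}{\mathsf w}
\newcommand{\sv}{\mathsf v}
\newcommand{\sn}{\mathsf n_e}

\begin{document}

\title[Quasineutral limit with free boundaries]
{Quasineutral limit of a cold ion plasma with free boundaries:
a necessary and sufficient condition for general flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasineutral limit of a planar plasma of cold ions and Boltzmann
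electrons from which arbitrary smooth positive currents are drawn. Such a plasma
is bounded by two moving sheaths of unbounded amplitude. For all bounded data
whose Riemann invariants are one-sided Lipschitz, we prove convergence to a flow
of the isothermal Euler equations with two free boundaries. This flow may contain
compression waves, and it obeys the Bohm criterion even if the data do not.
A given Lipschitz Euler flow is the limit, for as long as it exists, if and only
if it obeys that criterion. We also identify the Debye layers and the exterior
potential. Nothing is assumed small, and the ions may be continued kinetically
through wave breaking. The proof rests on an exact identity for a relative energy
written in the mass coordinates of both species.
\end{abstract}

\maketitle

\section{Introduction}

We consider a planar plasma of cold ions and Boltzmann electrons,
\begin{equation}\label{EP}
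(EP)\quad
\begin{cases}
\partial_t\rho+\partial_x(\rho U)=0,\\
\partial_tU+U\partial_xU=-\partial_x\phi,\\
\e\partial_x^2\phi=e^\phi-\rho .
\end{cases}
\end{equation}
Here $\rho$ and $U$ are the density and velocity of the ions, $\phi$ is the
potential, and $\lambda=\sqrt\e$ is the Debye length. Smooth solutions of
\eqref{EP} can break \cite{BCK}, so we also allow the kinetic description
\begin{equation}\label{VP}
(VP)\quad \partial_tf+\xi\partial_xf-\partial_x\phi\,\partial_\xi f=0,\qquad
\e\partial_x^2\phi=e^\phi-\rho,\qquad \rho=\int f\,d\xi .
\end{equation}
By a \emph{solution} we mean one of two things. The first is a nonnegative $C^1$
solution of \eqref{VP} with compact support in $(x,\xi)$; these exist for all time
by Lemma \ref{lem-ell}. The second is $f=\rho\,\delta_{\xi=U}$, where $(\rho,U)$
solves \eqref{EP} on a bounded moving interval and has a $C^2$ Lagrangian flow.

The plasma lies between two distant negative electrodes, which draw prescribed
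currents. We normalize the ion mass to $1+2q$ and impose
\begin{equation}\label{BC}
\e\partial_x\phi(t,-\infty)=Y_-(t)+q,\qquad
\e\partial_x\phi(t,+\infty)=Y_+(t)-1-q .
\end{equation}
The functions $Y_\pm$ are smooth, $Y_-(0)=0$, $Y_+(0)=1$, and
\[
J_-:=\dot Y_->0,\qquad J_+:=-\dot Y_+>0,\qquad Y_-<Y_+\quad\text{on }[0,T].
\]
Thus $J_\pm$ are the currents and $Y_+-Y_-$ is the electron mass. The number
$q=q(\e)$ is the initial charge on each electrode. We assume
\[
q\to0,\qquad q/\lambda\to\infty ,
\]
so that the initial sheaths are macroscopically thin but span many Debye lengths.

Formally, as $\e\to0$, the ions whose mass coordinate $y$ lies outside $[Y_-,Y_+]$
are pulled away, and the others form a neutral gas. Let $X(t,y)$ be the position
of the latter and put $n=1/X_y$, $u=X_t$. We obtain the isothermal Euler system
\begin{equation}\label{EQ}
(EQ)\quad X_{tt}+(1/X_y)_y=0\quad\text{in }
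\Omega=\{0\le t\le T,\ Y_-(t)\le y\le Y_+(t)\}.
\end{equation}
We also regard $n$ and $u$ as functions of $(t,x)$, with $n=0$ outside the free
boundaries $x_\pm(t)=X(t,Y_\pm(t))$. Put $n_\pm(t)=n(t,Y_\pm(t))$. The ions cross
$x_\pm$ with relative speed $M_\pm=J_\pm/n_\pm$, and the sound speed is $1$.
The \emph{Bohm criterion} is
\begin{equation}\label{Bohm}
M_\pm(t)\ge1 .
\end{equation}
The initial data are $X_0$, with $X_0'=1/n_0$, and $u_0$. We assume that, for some
$A\ge0$, the Riemann invariants $R_0=u_0+\ln n_0$ and $S_0=u_0-\ln n_0$ satisfy
\begin{equation}\label{IC}
R_0,S_0\in L^\infty(0,1),\qquad \partial_yR_0\ge-A,\qquad\partial_yS_0\ge-A .
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{IC}, let $n^*=\exp\frac12(\sup R_0-\inf S_0)$, and let $An^*T<2$.
Then \eqref{EQ} has a bi-Lipschitz in $y$, Lipschitz in $t$ solution $X$ with these
data which satisfies \eqref{Bohm} for all $t\in(0,T]$. The functions $n,u$ are
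locally Lipschitz inside $\Omega$, and $\frac12$-H\"older continuous up to the free
boundaries for $t>0$.
\end{theorem}

\begin{remark}
Condition \eqref{IC} covers all Lipschitz data with positive density, and it allows
upward jumps. No compatibility between the data and the currents is required.
If $A=0$, the solution exists until the plasma is exhausted.
\end{remark}

We take solutions $(f^\e,\phi^\e)$ on $[0,T]$ whose initial data are cold in the
limit. More precisely, extending $u_0$ boundedly to $\R$, we assume
\begin{equation}\label{WP}
\begin{gathered}
\sup_\e\|\rho_0^\e\|_{L^\infty}<\infty,\qquad \|\rho_0^\e-n_0\|_{L^1}\to0,\qquad
\iint f_0^\e|\xi-u_0(x)|^2\to0,\\
\operatorname{supp}\rho_0^\e\subset[X_0(0)-o(1),X_0(1)+o(1)].
\end{gathered}
\end{equation}
When $M_\pm\ge1$, let $\Phi_\pm(t,\cdot)$ be the stationary sheath, that is, the
decreasing solution of
\begin{equation}\label{sheath}
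\Phi''=n_\pm\Big(\big(1+2\Phi/M_\pm^2\big)^{-1/2}-e^{-\Phi}\Big),\qquad
\Phi(+\infty)=0,\qquad\int_{-\infty}^0n_\pm e^{-\Phi}=1 .
\end{equation}
It is unbounded at $-\infty$. Let $x^\e_\pm(t)$ be the points beyond which the
electrons have mass $\lambda$. Our main result reads as follows.

\begin{theorem}\label{thm}
Assume \eqref{WP}. Let $X$ be the solution of Theorem \ref{thm1}. Alternatively,
with no restriction on $An^*T$, let $X\in C^{1,1}(\Omega)$ with $X_y>0$ be any
solution of \eqref{EQ} with data $(X_0,u_0)$ that satisfies \eqref{Bohm}.
Then the following holds as $\e\to0$.
\begin{enumerate}
\item[(i)] For every $t\in(0,T]$, $e^{\phi^\e}\to n$ in $L^1(\R)$. On compact
subsets of $(x_-(t),x_+(t))$, $\rho^\e\rightharpoonup n$ as measures, and
$\int f^\e|\xi-u|^2d\xi\to0$ in $L^1$.
\item[(ii)] In measure with respect to $t\in(0,T)$,
\[
\exp\phi^\e\big(t,x^\e_\pm(t)\mp\lambda\zeta\big)\to n_\pm(t)\,e^{-\Phi_\pm(t,\zeta)}
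\quad\text{in }L^1_{loc}(d\zeta).
\]
\item[(iii)] For every $t\in(0,T]$, locally uniformly in $x\in\R$,
\[
\e^{2/3}\phi^\e\to-\tfrac34(6J_-^2)^{1/3}(x_--x)_+^{4/3}
-\tfrac34(6J_+^2)^{1/3}(x-x_+)_+^{4/3}.
\]
\end{enumerate}
Conversely, let $X\in C^{1,1}(\Omega)$ with $X_y>0$ solve \eqref{EQ} with data
$(X_0,u_0)$. If $e^{\phi^\e}\to n$ in $L^1(\R)$ for every $t\in(0,T]$, then $X$
satisfies \eqref{Bohm}.
\end{theorem}

Statement (iii) is the Child--Langmuir law $J=\frac{4\sqrt2}9V^{3/2}d^{-2}$, where
$V$ is the rescaled potential drop at distance $d$ from the plasma. The theorem
also shows that the solution in Theorem \ref{thm1} does not depend on the way it
is constructed.

We now recall what is known. Without boundaries, the quasineutral limit towards
smooth Euler flows was proved by Cordier and Grenier \cite{CG} for warm ions and by
Pu and Guo \cite{PG} for cold ions. Han-Kwan \cite{HK} treated kinetic ions with
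vanishing temperature by Brenier's modulated energy \cite{Bre}. Smooth expanding
simple waves are studied in \cite{WY}.

The criterion \eqref{Bohm} goes back to Bohm \cite{Bohm}; see the review \cite{Rie}.
For stationary problems there are rigorous results on the plasma up to the sonic
point \cite{SS}, on the criterion itself \cite{ST}, and on the Child--Langmuir limit
\cite{DR}. The stability of stationary sheaths under small perturbations is studied
in \cite{Suz,NOS,STZ,Bad}. The closest work to ours is that of G\'erard-Varet,
Han-Kwan and Rousset \cite{GHR}; see also \cite{JKS}. They justify the time-dependent
limit for warm ions in a three-dimensional half-space with a prescribed wall
potential. They assume that the Euler flow is smooth, that the Bohm criterion holds
strictly, and that the sheath has small amplitude. Free boundary models that couple
a neutral gas to a Child--Langmuir region were derived formally in \cite{AV,DPV,FHS}.

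In Theorem \ref{thm} the sheaths are infinitely strong, their edges may be sonic,
and the Bohm criterion is a conclusion. We know of no published theorem of this
kind. Three limitations should be stated. The flow is planar. The electrodes are at
infinity and carry a prescribed current, so the theorem does not contain that of
\cite{GHR}. Finally, we do not claim that solutions of \eqref{EP} stay smooth up to
time $T$; it is \eqref{VP} that makes the statement unconditional.

Theorem \ref{thm} is proved in the next section. The usual relative energy
\cite{Daf,DiP,Bre,HK} fails in a sheath, because the electric stress has the wrong
sign and is multiplied by a velocity gradient of size $1/\lambda$. We let the
comparison functions depend on the mass coordinates of the ions and of the electrons.
Monotone mass coordinates have been used for one-dimensional Euler--Poisson systems
before, for instance in \cite{BGSW}. The new point is the identity \eqref{identity}.
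It shows that an expansion of any strength is dissipative if the electrons thin out
at least as fast as the ions. For a sheath, this condition is exactly \eqref{Bohm}.
Compression in the bulk is handled by a virial term built into the same energy.
Theorem \ref{thm1} is proved in the appendix.

Throughout, $j=\int\xi f\,d\xi$, $N=e^\phi$, $I=[-q,1+q]$, and
\[
h(s)=s-1-\ln s\ge(\sqrt s-1)^2 .
\]
We fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and
$\chi=1$ on $[1,\infty)$. We usually omit the superscript $\e$.

\section{Proof of Theorem \ref{thm}}

The mass coordinates of the ions and of the electrons are
\[
y(t,x)=-q+\int_{-\infty}^x\rho,\qquad z(t,x)=Y_-(t)+\int_{-\infty}^xN .
\]
The continuity equation, the Poisson equation and \eqref{BC} become
\begin{equation}\label{mass}
y_t=-j,\qquad \e\phi_x=z-y,\qquad z(t,\pm\infty)=Y_\pm(t).
\end{equation}
We write $dz=N\,dx$, and $X^\e(t,\cdot)$ for the generalized inverse of $y(t,\cdot)$.

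\subsection{Elliptic estimates}

\begin{lemma}\label{lem-ell}
For bounded, compactly supported $\rho\ge0$ of mass $1+2q$, the Poisson equation
with \eqref{BC} has a unique solution. Along a solution of \eqref{EP} or \eqref{VP},
$\phi$ is $C^1$ in $t$. As $x\to\pm\infty$, $N$ decays exponentially,
$N/|z-Y_\pm|$ has a positive limit, and $z_t\to\dot Y_\pm$. Nonnegative data
$f_0\in C^1_c$ of mass $1+2q$ give a solution of \eqref{VP} on $[0,T]$.
\end{lemma}

\begin{proof}
The solutions satisfying the condition at $-\infty$ form a family
$\phi=(Y_-+q)x/\e+s+o(1)$, $s\in\R$. The derivative $\psi=\partial_s\phi$ solves
$\e\psi_{xx}=N\psi$ with $\psi(-\infty)=1$, so $\psi,\psi_x>0$. At a point $x_1$ to
the right of the support of $\rho$, the condition at $+\infty$ reads
\[
\e\phi_x+\big((1+q-Y_+)^2+2\e e^\phi\big)^{1/2}=0 .
\]
The left side has a positive $s$-derivative. It tends to $Y_--Y_+<0$ as
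$s\to-\infty$, and to $+\infty$ as $s$ increases through the values for which $\phi$
reaches $x_1$. So it has exactly one zero, and the implicit function theorem gives
the regularity in $t$. Outside the support of $\rho$ the equation is autonomous,
with $\phi$ asymptotically linear and $\phi_t=O(|x|)$. This gives the behavior at
infinity.

By \eqref{mass}, $|\e\phi_x|\le1+2q$. The maximum principle gives $N\le\sup\rho$,
and $\|z_1-z_2\|_\infty\le\|y_1-y_2\|_\infty$ for two densities. Hence, for fixed
$\e$, the support of $f$, the density $\rho$ and $\phi_{xx}$ are bounded on $[0,T]$,
and the force depends on $y$ in a Lipschitz way. The usual iteration along
characteristics then solves \eqref{VP}.
\end{proof}

\subsection{Estimates for the relative energy}

\begin{definition}
A \emph{comparison pair} consists of $\bar P\in C^{2,1}([0,T]\times I)$ and a
function $\bar X(t,y)$ such that $\bar X,\bar X_t,\bar X_{tt}$ and their
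$y$-derivatives are continuous, with the following properties. There are smooth
curves $a_-(t)\in(-q,Y_-)$ and $a_+(t)\in(Y_+,1+q)$ such that
\[
\bar P=-(y-Y_\pm)^2/(2\e)\qquad\text{for }\pm(y-a_\pm)\ge0 .
\]
On $(a_-,a_+)$ the functions
\[
\bar w=1+\e\bar P_{yy},\qquad \bar n_e=\bar P+\tfrac\e2\bar P_y^2
\]
are positive, and $\bar w$ is comparable to $|y-a_\pm|$ near $a_\pm$.
\end{definition}

Given such a pair and a constant $K\ge1$, we put
\begin{equation}\label{rates}
\begin{gathered}
\bar v=\bar w/\bar n_e,\qquad b=\partial_t\ln\bar v,\qquad\kappa=-\partial_t\ln\bar w,\\
g=\bar X_{ty}+K\bar X_y,\qquad r=\bar X_{tt}+\bar P_y .
\end{gathered}
\end{equation}
The function $\bar z=y+\e\bar P_y$ maps $(a_-,a_+)$ increasingly onto $(Y_-,Y_+)$.
Let $\bar y(t,z)$ be its inverse, and set
\[
\bar N(t,z)=\bar n_e(t,\bar y)=\bar P(t,\bar y)+(z-\bar y)^2/(2\e).
\]
The last expression is stationary with respect to $\bar y$, so
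\begin{equation}\label{envelope}
\bar N_z=(z-\bar y)/\e,\qquad\bar N_t=\bar P_t(t,\bar y).
\end{equation}
From now on $y=y(t,x)$, $z=z(t,x)$, $\bar y=\bar y(t,z)$ and $\bar N=\bar N(t,z)$.
For a function $G$ on $I$ let
\[
B[G]=\frac1\e\int_{\bar y}^{y}(y-s)G(s)\,ds .
\]
Note that $B[G]\ge0$ if $G\ge0$. Define
\begin{gather*}
\theta=N/\bar N,\qquad c=\bar P(y)+\frac{(z-y)^2}{2\e}-\bar N=B[\bar w]\ge0,\\
D=x-\bar X(t,y),\qquad W=\xi-\bar X_t(t,y)+KD .
\end{gather*}
The relative energy is
\begin{equation}\label{H}
\cH=\frac12\iint f\,(W^2+K^2D^2)\,dx\,d\xi+\cV,\qquad
\cV=\int\big(c+Nh(1/\theta)\big)dx .
\end{equation}
In integrals with respect to $dz$, the functions $b$, $\kappa$ and $g/\bar v$ are
evaluated at $\bar y$.

All the integrals below converge. Indeed, near the ends $\bar N$ is comparable to
$|z-Y_\pm|$ and to $(\bar y-a_\pm)^2$. So $\theta$ is bounded above and below for
fixed $\e$, and $\bar y-a_\pm$ decays exponentially in $x$. Moreover
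$|b|+|\kappa|=O(|\bar y-a_\pm|^{-1})$, while $dz=\bar w\,d\bar y$.

\begin{lemma}\label{lem-pot}
We have
\[
\frac{d\cV}{dt}=\int j\big(\phi_x-\bar P_y(y)\big)dx+\int B[\bar w_t]\,dx
-\int\Big(\kappa\,h(1/\theta)+b\,(1/\theta-1)\Big)dz .
\]
\end{lemma}

\begin{proof}
The density of $\cV$ is $e=\bar P(y)+(z-y)^2/(2\e)+N\ln\theta-N$. We use
\eqref{mass}, $N_t=z_{xt}$ and $(\ln\theta)_x=\phi_x-\theta\bar N_z$ to get
\[
\partial_te=j(\phi_x-\bar P_y)+\bar P_t(y)-\theta\bar N_t+(z_t\ln\theta)_x .
\]
Let $\Gamma=\bar z_t(t,\bar y)=\e\bar P_{ty}(t,\bar y)$. Taylor's formula and
\eqref{envelope} give
\[
\bar P_t(y)=\bar N_t+\Gamma\,\frac{y-\bar y}\e+B[\bar w_t],\qquad
\frac{y-\bar y}\e=(1-\theta)\bar N_z-(\ln\theta)_x .
\]
Therefore
\[
\partial_te=j(\phi_x-\bar P_y)+B[\bar w_t]+(1-\theta)(\bar N_t+\Gamma\bar N_z)
+\Gamma_x\ln\theta+\big((z_t-\Gamma)\ln\theta\big)_x .
\]
Now $\bar N_t+\Gamma\bar N_z=\partial_t\bar n_e(t,\bar y)=-(\kappa+b)\bar N$ and
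$\Gamma_x=-\kappa N$. So the third and fourth terms add up to
$-N\big(\kappa h(1/\theta)+b(1/\theta-1)\big)$. The last term integrates to zero,
because $z_t$ and $\Gamma$ both tend to $\dot Y_\pm$.
\end{proof}

\begin{lemma}\label{lem-pre}
The function $\tilde P=N-(z-y)^2/(2\e)-\bar P(y)$ has compact support, and
$\tilde P_x=\rho(\phi_x-\bar P_y)$. Moreover
\begin{align}
\int\tilde P\,dx&=\int(1-1/\theta)\,dz-\int c\,dx,\label{pre1}\\
\int g(y)\tilde P\rho\,dx&=\int\Big(B[g]+\frac g{\bar v}(\theta-1)\Big)dz.\label{pre2}
\end{align}
\end{lemma}

\begin{proof}
The formula for $\tilde P_x$ follows from \eqref{mass}. Since
$\tilde P=N-\bar N-c$, it tends to zero at infinity and hence has compact support.
This expression also gives \eqref{pre1}.

Let $G'=g$ and $\Lambda(y,z)=\e^{-1}\int_{\bar y(z)}^yG(s)(\bar z(s)-z)\,ds$. Then
\[
\frac d{dx}\Lambda(y,z)=-G(y)\tilde P_x-\frac N\e\int_{\bar y}^yG .
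\]
Also $\Lambda\to0$ as $x\to\pm\infty$, because $\bar z=Y_\pm$ beyond $a_\pm$. Hence
\[
\int g\tilde P\rho\,dx=\frac1\e\int\Big(\int_{\bar y}^yG\Big)dz
=\int B[g]\,dz+\int G(\bar y)\frac{y-\bar y}\e\,dz .
\]
By \eqref{mass} and \eqref{envelope}, $(N-\bar N)_x=-N(y-\bar y)/\e$. An integration
by parts turns the last integral into $\int(N-\bar N)(g/\bar w)\,dz$. Since
$\bar N/\bar w=1/\bar v$, this proves \eqref{pre2}.
\end{proof}

\begin{proposition}\label{prop1}
Suppose that $g\ge0$ on $I$, and that $b+K\ge0$ and $\kappa\ge-1$ on $(a_-,a_+)$.
Then every solution satisfies
\begin{equation}\label{gronwall}
\frac{d\cH}{dt}+\int(\kappa+1)h(1/\theta)\,dz\le2K\cH+\|r\|_{L^2(I)}\sqrt{2\cH}+\cM,
\end{equation}
where $\cM=\int_{a_-}^{a_+}\bar n_e\,|\bar v_t+K\bar v-g|\,dy$.
\end{proposition}

\begin{proof}
Along a characteristic, $\dot y=\rho\xi-j$. Therefore
\begin{align*}
\dot D&=W-KD-\bar X_y(\rho\xi-j),\\
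\dot W&=\bar P_y-\phi_x-r+KW-K^2D-g(\rho\xi-j).
\end{align*}
We have $\int f(\rho\xi-j)\,d\xi=0$, and
\[
\Pi:=\int fW(\rho\xi-j)\,d\xi=\rho\int f\xi^2d\xi-j^2\ge0 .
\]
So the kinetic part of $\cH$ has the derivative
\[
\iint fW(\bar P_y-\phi_x)+\iint f\,(KW^2-K^3D^2-Wr)-\int g\,\Pi\,dx .
\]
Write $\int fW\,d\xi=j-\rho V$, where $V=(\bar X_t+K\bar X)(t,y)-Kx$. Then
$V_x=g\rho-K$. The first term above and the first term in Lemma \ref{lem-pot} add up to
\[
\int V\tilde P_x\,dx=-\int(g\rho-K)\tilde P\,dx .
\]
Lemma \ref{lem-pre} now yields the identity
\begin{equation}\label{identity}
\begin{split}
\frac{d\cH}{dt}={}&\iint f\,(KW^2-K^3D^2-Wr)
-\int\Big(g\,\Pi+NB[g]+B[K\bar w-\bar w_t]\Big)dx\\
&-\int\Big(\kappa\,h(1/\theta)+(b+K)(1/\theta-1)+\frac g{\bar v}(\theta-1)\Big)dz .
\end{split}
\end{equation}
The second integral is nonnegative, since $g\ge0$ and
$K\bar w-\bar w_t=(K+\kappa)\bar w\ge0$. For $\alpha,\alpha'\ge0$ we have
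\[
\alpha(1/\theta-1)+\alpha'(\theta-1)\ge-(\sqrt\alpha-\sqrt{\alpha'})^2\ge-|\alpha-\alpha'| .
\]
We apply this with $\alpha=b+K$ and $\alpha'=g/\bar v$, and note that
$\int|b+K-g/\bar v|\,dz=\cM$. Adding $\int h(1/\theta)\,dz\le\cV$ to both sides of
\eqref{identity} gives \eqref{gronwall}.
\end{proof}

\subsection{Estimates for the sheath profile}\label{sec-prof}

Let $J(t)>n(t)>0$ be smooth, $M=J/n$, and $L\ge1$. We use the stationary sheath,
modified where the potential drop $\varphi\in(0,\infty)$ exceeds $L$. Put
\begin{gather*}
\beta(\varphi)=\frac{1-\chi(\varphi-L)}{M^2+2\varphi}+\frac{\chi(\varphi-L)}2,\qquad
\nu(\varphi)=\exp\Big(-\int_0^\varphi\beta\Big),\\
\sE(\varphi)=\Big(2n\int_0^\varphi(\nu-e^{-s})\,ds\Big)^{1/2},\qquad
\mu(\varphi)=\int_\varphi^\infty\frac{ne^{-s}}{\sE(s)}\,ds,\qquad m=\mu-\sE .
\end{gather*}
Since $M>1$, we have $0<\beta<1$; this is where the Bohm criterion enters.
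For $\varphi\le L$ we have $\nu=(1+2\varphi/M^2)^{-1/2}$.

One finds $dm/d\varphi=-n\nu/\sE$. So $m$ decreases from $+\infty$ to
$m_*=-\sE(\infty)<0$, and we may take $(t,m)$ as variables. Define
\[
\sP=ne^{-\varphi}-\sE^2/2\quad(m>m_*),\qquad\sP=-m^2/2\quad(m\le m_*).
\]
Direct differentiation gives, for $m>m_*$,
\begin{gather*}
\sP_m=\sE,\qquad\sw:=1+\sP_{mm}=e^{-\varphi}/\nu<1,\\
\sn:=\sP+\sP_m^2/2=ne^{-\varphi},\qquad\sv:=\sw/\sn=1/(n\nu).
\end{gather*}
We put $\sw=0$ for $m\le m_*$.

\begin{lemma}\label{lem-prof}
The profile has the following properties.
\begin{enumerate}
\item[(a)] For some $\gamma>0$, the function $\sP-n$ and its derivatives are
$O(e^{-\gamma m})$ on $m\ge0$.
\item[(b)] $\partial_m\ln\sw=(1-\beta)\sE\sv>0$ and $-\partial_m\ln\sv=\beta\sE\sv>0$.
\item[(c)] $\sw$ and $1/\sv$ are smooth on $m\ge m_*(t)$ and have simple zeros at
$m_*$. Moreover $\sP\in C^{2,1}$.
\item[(d)] $\int_{m_*}^\infty\sn|J\sv_m+\sE/J|\,dm\le C\sqrt L\,e^{-L}$, with $C$
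independent of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\varphi=0$, the function $\sE$ is smooth and
$\sE\sim(n(1-M^{-2}))^{1/2}\varphi$. So $0$ is a hyperbolic rest point of
$\varphi_m=-\sE/(n\nu)$, which gives (a). The same equation gives (b).

For $\varphi\ge L+1$ we have $\nu=\nu_*s$, where $s=e^{-\varphi/2}$ and $\nu_*$ is
independent of $\varphi$. Then $\sE$ is smooth and positive up to $s=0$, and
$dm/ds=2n\nu_*/\sE$. As $\sw=s/\nu_*$ and $1/\sv=n\nu_*s$, we get (c).

For $\varphi\le L$ we have $\beta=\nu^2/M^2$, so $J^2\sv_m=-\sE$ by (b).
For $\varphi\ge L$ we have $\beta\le1/2$. Hence the integral in (d) is at most
$C\int_L^\infty e^{-\varphi}\nu^{-1}d\varphi\le Ce^{-L}/\nu(L)$.
\end{proof}

\subsection{Estimates for the comparison pair}\label{sec-pair}

Let $\hat X$ be smooth in a neighborhood of $\Omega$. Put $\hat v=\hat X_y$,
$\hat n=1/\hat v$, $\hat r=\hat X_{tt}+\hat n_y$ and $\hat n_\pm(t)=\hat n(t,Y_\pm(t))$.
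We do not assume that $\hat r=0$, but only that
\begin{equation}\label{strict}
\hat v>0\quad\text{and}\quad\hat g:=\hat v_t+K\hat v>0\quad\text{on }\Omega,\qquad
\hat n_\pm<J_\pm .
\end{equation}
Let $m_\pm=\pm(Y_\pm-y)/\lambda$ and $\chi_\pm=\chi(m_\pm)$. Let $\sP_\pm$ be the
profile with parameters $(\hat n_\pm,J_\pm)$, evaluated at $m_\pm$. We define
\begin{gather*}
\bar P=\chi_-\chi_+\hat n+\chi_+(\sP_--\chi_-\hat n_-)+\chi_-(\sP_+-\chi_+\hat n_+),\\
\bar X_{tt}=-\bar P_y+\chi_-\chi_+\hat r,\qquad
(\bar X,\bar X_t)|_{t=0}=(\hat X,\hat X_t)|_{t=0}.
\end{gather*}
Then $\|r\|_{L^2(I)}\le\|\hat r\|_{L^2(Y_-,Y_+)}$. In this subsection, the constants
in $O(\cdot)$ may depend on $\hat X$ and $L$, and $\gamma>0$ may decrease from line
to line.

\begin{lemma}\label{lem-pair}
For small $\e$, $(\bar P,\bar X)$ is a comparison pair. It satisfies $\bar w\le2$
and the hypotheses of Proposition \ref{prop1}. Moreover
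\[
\limsup_{\e\to0}\int_0^T\cM\,dt\le C\sqrt L\,e^{-L},
\]
with $C$ independent of $L$.
\end{lemma}

\begin{proof}
By symmetry we work on the left half $2y\le Y_-+Y_+$, and write $m,J,\sP$ for
$m_-,J_-,\sP_-$. At fixed $y$ we have $\partial_tm=-J/\lambda$.
Put $\delta=e^{-\gamma m}+\lambda$.

\smallskip
\noindent$\bullet$ \emph{Estimate of $\kappa$ and $b$.}
For $m\le0$ we have $\bar P=\sP$. So $a_-=Y_-+\lambda m_*$, and $a_->-q$ because
$q\gg\lambda$. On $m_*<m\le0$, parts (b) and (c) of Lemma \ref{lem-prof} bound
$|\partial_t\ln\sw|$ and $|\partial_t\ln\sv|$ by multiples of the corresponding
$m$-derivatives. Hence
\begin{equation}\label{kb1}
\kappa=\frac{J+O(\lambda)}\lambda\,\partial_m\ln\sw>0,\qquad
b=-\frac{J+O(\lambda)}\lambda\,\partial_m\ln\sv>0 .
\end{equation}
For $m\ge0$ we have $\bar P=\sP+\chi_-(\hat n-\hat n_-)$ up to an exponentially
small error, and $\hat n-\hat n_-=O(\lambda m)$. Lemma \ref{lem-prof}(a) gives
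\begin{align*}
\bar w&=\sw+O(\lambda\delta),&
\bar w_t&=-\tfrac J\lambda\sw_m+O(\delta),\\
\bar n_e&=\sn+\chi_-(\hat n-\hat n_-)+O(\lambda\delta),&
\partial_t\bar n_e&=-\tfrac J\lambda\partial_m\sn+\hat n_t+O(\delta).
\end{align*}
In particular $\bar w$ and $\bar n_e$ are bounded below there, $\bar w\le2$, and
$\bar n_e=\hat n+O(\delta)$. It follows that
\begin{equation}\label{kb2}
\kappa=\frac J\lambda\partial_m\ln\sw+O(\delta),\qquad
b+K=-\frac J\lambda\partial_m\ln\sv+\frac{\hat g}{\hat v}+O(\delta).
\end{equation}
Choose $m_1$ so large that, for $m\ge m_1$ and small $\e$, the error terms are less
than $1$ and less than $\min\hat g/\hat v$. On $0\le m\le m_1$, the positive terms of
order $1/\lambda$ dominate. Thus $\kappa\ge-1$ and $b+K\ge0$.

\smallskip
\noindent$\bullet$ \emph{Estimate of $g$.}
By the definition of $\bar X$,
\begin{equation}\label{Xtty}
\bar X_{tty}=
\begin{cases}
\hat X_{tty}+\e^{-1}(1-\sw_-)+\e^{-1}(1-\sw_+),&m_-,m_+\ge1,\\
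\e^{-1}(1-\sw_\pm)+O(\lambda^{-1}),&m_\pm\le1 .
\end{cases}
\end{equation}
Both $m_\pm$ decrease in time. So each $y$ belongs to the first case during an
initial time interval, which may be empty. There $g\ge\hat g>0$. If the interval is
empty, then $g(0,y)=\hat g(0,y)>0$, because $q\to0$. Afterwards
$\bar X_{tty}\ge c_0/\e$ for some $c_0>0$, and $\bar X_{ty}$ is bounded below.
Hence $g_t=\bar X_{tty}+K\bar X_{ty}>0$, and $g$ stays positive.

\smallskip
\noindent$\bullet$ \emph{Estimate of $\cM$.}
Let $m>m_*$. The label $y$ has spent a time $O(\lambda)$ in the second case of
\eqref{Xtty}. Therefore
\begin{gather*}
\bar X_{ty}=\hat v_t+\Sigma/\lambda+O(\delta),\qquad\bar X_y=\hat v+O(\delta),\\
\Sigma:=\frac1\lambda\int_0^t(1-\sw)\big(t',m(t',y)\big)dt'=O(e^{-\gamma m}).
\end{gather*}
Take $m(t',y)$ as the variable of integration. For fixed $m$ and $t>0$ we find
$\Sigma\to J^{-1}\int_m^\infty(1-\sw)=\sE/J$. By \eqref{kb1} and \eqref{kb2},
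\[
\bar n_e(\bar v_t+K\bar v-g)=\bar w(b+K)-\bar n_eg
=-\lambda^{-1}\sn(J\sv_m+\Sigma)+O(\delta).
\]
We integrate with $dy=\lambda\,dm$. The error contributes $O(\lambda)$. Dominated
convergence and Lemma \ref{lem-prof}(d) finish the proof.
\end{proof}

We record two more consequences of the construction:
\begin{gather}
\bar P_y=\e^{-1}\big((Y_--y)_+-(y-Y_+)_+\big)
+O\Big(1+\lambda^{-1}\sum_\pm e^{-\gamma|m_\pm|}\Big),\label{force}\\
|\bar X-\hat X|+|\bar X_t-\hat X_t|=O(e^{-\gamma m_-}+e^{-\gamma m_+})
\qquad\text{for }m_-,m_+\ge1.\label{bulk}
\end{gather}

\begin{lemma}\label{lem-init}
Under \eqref{WP}, and with $\hat X$ evaluated at $t=0$,
\[
\limsup_{\e\to0}\cH(0)\le
\int_0^1\Big(2K^2|X_0-\hat X|^2+|u_0-\hat X_t|^2+h(X_0'/\hat v)\Big)dy .
\]
\end{lemma}

\begin{proof}
By \eqref{WP}, $y(0,\cdot)$ converges uniformly to the inverse of $X_0$, extended by
constants. This gives the bound on the kinetic part. Next,
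\[
\cV=\int\Big(\bar P(y)+\frac{(z-y)^2}{2\e}+z_x\ln z_x-z_x\Big)dx-\int_0^1\ln\bar N\,dz .
\]
The first integral is convex in $z$, and \eqref{mass} is its Euler--Lagrange
equation. So it does not decrease if we replace $z$ by $z'=\max(0,\min(y,1))$.

The function $\bar P(y)+(z'-y)^2/(2\e)$ is uniformly bounded. It vanishes outside the
convex hull of the support of $\rho_0^\e$, and it converges to $\hat n$ in
$(X_0(0),X_0(1))$. Its integral therefore tends to $\int_0^1X_0'/\hat v\,dy$.
The entropy term tends to $\int_0^1(-\ln X_0'-1)\,dy$. Finally,
$\int\ln\bar N\,dz=\int\bar w\ln\bar n_e\,dy$ has a bounded integrand and tends to
$-\int_0^1\ln\hat v\,dy$. These three limits add up to $\int_0^1h(X_0'/\hat v)\,dy$.
\end{proof}

\subsection{End of proof of Theorem \ref{thm}}

We prove (i)--(iii) for every $X$ that is the limit of a sequence
$X^k\in C^{1,1}(\Omega)$ in the following sense, with $C$ and $K$ independent of $k$.
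\begin{enumerate}
\item[(A1)] $C^{-1}\le X^k_y\le C$, $|X^k_t|\le C$, and $X^k_{ty}+(K-1)X_y^k\ge0$.
\item[(A2)] $J_\pm X_y^k(t,Y_\pm)\ge1$.
\item[(A3)] $\int_0^T\|X^k_{tt}+(1/X^k_y)_y\|_{L^2(Y_-,Y_+)}\,dt\to0$.
\item[(A4)] $X^k\to X$ uniformly, and $\nabla X^k\to\nabla X$ uniformly on
$\Omega\cap\{t\ge t_*\}$ for each $t_*>0$. At $t=0$, $(X^k,X^k_y,X^k_t)$ tends to
$(X_0,X_0',u_0)$ in $L^2(0,1)$.
\end{enumerate}
For a $C^{1,1}$ solution satisfying \eqref{Bohm} we take $X^k=X$. For the solution
of Theorem \ref{thm1}, such a sequence is constructed in the appendix.

We may assume that $X^k$ is smooth near $\Omega$ and satisfies \eqref{strict}.
To see this, fix $y_0\in(Y_-(T),Y_+(T))$. Mollify
\[
(1+\sqrt s)\,X^k\big(\tfrac T2+(1-s^2)(t-\tfrac T2),\ y_0+(1-s)(y-y_0)\big)
\]
at scale $s^3$. Apart from the factor $1+\sqrt s$, the first derivatives change by
$O(s)$, so (A2) becomes strict. The linear inequality in (A1) is preserved, and the
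second derivatives converge in $L^2$ as $s\to0$. It suffices to take $s=s(k)$ small.

Use $\hat X=X^k$ in Section \ref{sec-pair}. Take $L=L_k\ge k$ so large that the bound
in Lemma \ref{lem-pair} is at most $1/k$. Then let $k=k(\e)\to\infty$ so slowly that
$\cH(0)\to0$, that $\int_0^T\cM\,dt\to0$, and that the constants in $O(\cdot)$ and
$1/\gamma$ are at most $\ln(1/\e)$. Proposition \ref{prop1}, (A3) and Gronwall's
inequality give
\begin{equation}\label{main}
\sup_{[0,T]}\cH+\int_0^T\!\!\int(\kappa+1)h(1/\theta)\,dz\,dt\to0 .
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Proof of (i).}
The argument applies along any sequence of times $t^\e\to t>0$.
We have $\|X^\e-\bar X\|_{L^2(I)}^2=\iint fD^2\to0$. By \eqref{bulk} and (A4),
$\bar X\to X$ and $\bar X_t\to u$ locally uniformly in $(Y_-,Y_+)$. Since $X^\e$ is
monotone, $y$ converges locally uniformly on $(x_-,x_+)$ to the inverse of $X$.
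This gives $\rho^\e\rightharpoonup n$. The statement on the velocity follows from
$\xi-\bar X_t=W-KD$.

Extend $\bar P$ to $\R$ by the two parabolas. As a function of $y$, $c$ is
nonnegative, with $c_y=(\bar z(y)-z)/\e$ and $c_{yy}\le2/\e$. Hence
$c\ge\e c_y^2/4$, that is,
\begin{equation}\label{charge}
\int|z-\bar z(y)|^2dx\le4\e\cH .
\end{equation}
By \eqref{force} and monotonicity, $z-y\to0$ locally uniformly on $(x_-,x_+)$.
Hence $\bar N\to n$ there. Since $(\sqrt N-\sqrt{\bar N})^2\le Nh(1/\theta)$, we get
$N\to n$ in $L^1_{loc}(x_-,x_+)$. Both functions have mass $Y_+-Y_-$ up to $o(1)$,
so the convergence holds in $L^1(\R)$.

\smallskip
\noindent$\bullet$ \emph{Proof of (ii).}
We treat the left edge. Put $\mu=(z-Y_-)/\lambda$ and $\zeta=(x-x_-^\e)/\lambda$.
Then $d\mu=N\,d\zeta$, and $\mu=1$ at $\zeta=0$.

The sheath \eqref{sheath} is given by the formulas of Section \ref{sec-prof} with
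$L=\infty$, $\Phi=\varphi$ and $d\zeta=-d\varphi/\sE$. For every $M\ge1$, the map
$\varphi\mapsto\mu$ is a bijection of $(0,\infty)$, because $\sE\le C\varphi$.
Let $\mathsf N(t,\mu)$ be its electron density as a function of $\mu$.

Let $t\ge t_*$, and let $\mu$ lie in a compact subset of $(0,\infty)$. By (A4) and
$L_k\to\infty$, the corresponding values of $\varphi$ for the comparison pair stay in
a fixed compact subset of $(0,\infty)$. Thus $\bar N\to\mathsf N$ uniformly.
Moreover $1-\beta\ge2\varphi/(1+2\varphi)$ there. So \eqref{kb1}, \eqref{kb2} and
Lemma \ref{lem-prof}(b) give $\lambda\kappa\ge c_0>0$, even if $M_-=1$.
As $dz=\lambda\,d\mu$, \eqref{main} shows that $\iint h(\bar N/N)\,d\mu\,dt\to0$ on
these sets.

Every subsequence has a further subsequence along which $h(\bar N/N)\to0$ in
$L^1_{loc}(d\mu)$ for almost every $t$. For such $t$ we have $1/N\to1/\mathsf N$ in
$L^1_{loc}(d\mu)$. Hence $\zeta(\mu)=\int_1^\mu d\mu/N$ and its inverse converge
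locally uniformly to the corresponding functions for \eqref{sheath}. It follows that
$\bar N\to n_-e^{-\Phi_-}$ locally uniformly in $\zeta$. The inequality
$(\sqrt N-\sqrt{\bar N})^2d\zeta\le h(\bar N/N)\,d\mu$ now gives (ii).

\smallskip
\noindent$\bullet$ \emph{Proof of (iii).}
Let $\tau=\e^{1/3}$ and fix $t>0$. Consider the labels $y=Y_-(t)-\tau\ell$ with
$0\le\ell\le\ell_0$. Choose a constant $\ell_1$ such that these labels satisfy
$y\ge Y_-(t')+\tau$ at the time $t'=t-\ell_1\tau$.

We first locate them at time $t'$. Since $h(s)\ge s/2-1$ and $c+\bar N\ge\bar P(y)$,
\[
c+Nh(1/\theta)\ge\bar P(y)/2-N .
\]
Fix $x_1\in(x_-(t),x_+(t))$. On the interval $[X^\e(t',Y_-(t')+\tau),x_1]$ we have
$\bar P(y)\ge c_0>0$, with $c_0$ independent of $x_1$. So its length is at most
\[
(2/c_0)\big(\cH+z(t',x_1)-Y_-(t')\big).
\]
We use the proof of (i) and then let $x_1\downarrow x_-(t)$. This shows that
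$X^\e(t',y)\to x_-(t)$, uniformly for our labels. By \eqref{bulk}, the same is true
of $\bar X(t',y)$, and $\bar X_t(t',y)$ is bounded.

For $\psi\in C^1(I)$, the identity $\int f(\rho\xi-j)\,d\xi=0$ gives
\[
\frac d{dt}\int_I\psi\,(X^\e-\bar X)\,dy=\iint f\,\psi(y)\,(W-KD).
\]
So $X^\e-\bar X$ changes by at most $C\tau$ in $L^2(dy)$ between $t'$ and $t$.
This is $C\sqrt\tau$ in $L^2(d\ell)$. On the other hand, integrating the equation
for $\bar X$ with the help of \eqref{force}, we get
\[
\bar X(t,y)=x_-(t)-\frac1\e\int_{t'}^t(t-s)(Y_-(s)-y)_+\,ds+o(1)
=x_-(t)-\frac{\ell^3}{6J_-^2}+o(1).
\]
Hence $X^\e(t,Y_--\tau\ell)\to x_--\ell^3/(6J_-^2)$ in $L^2(0,\ell_0)$ for every
$\ell_0$. By monotonicity,
\[
\tau^{-1}\big(Y_--y(t,x)\big)_+\to\big(6J_-^2(x_--x)_+\big)^{1/3}
\]
locally uniformly in $x$. The right edge is symmetric.

Finally $\e^{2/3}\phi_x=(z-y)/\tau$, and $\lambda\ln(1/\e)/\tau\to0$. So
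\eqref{force} and \eqref{charge} give
\[
\e^{2/3}\phi_x\to\big(6J_-^2(x_--x)_+\big)^{1/3}-\big(6J_+^2(x-x_+)_+\big)^{1/3}
\quad\text{in }L^2_{loc}(\R).
\]
By (i), $\phi$ stays bounded at some point of $(x_-,x_+)$, which may depend on $\e$.
Integrating from that point proves (iii).

\smallskip
\noindent$\bullet$ \emph{Proof of the converse.}
Suppose that \eqref{Bohm} fails at some time, and let $t^\sharp<T$ be the infimum of
such times. By Theorem \ref{thm1} if $t^\sharp=0$, and by Remark \ref{rem-restart}
otherwise, there is a solution $X'$ on a longer interval $[0,t^\sharp+s]$ which
satisfies \eqref{Bohm} and (A1)--(A4). By (i), $e^{\phi^\e}$ converges to the density
of $X'$. So $X$ and $X'$ have the same density on $(0,t^\sharp+s]$, and $X$ satisfies
\eqref{Bohm} there. This contradicts the definition of $t^\sharp$.\qed

\appendix
\section{The limit system}

We prove Theorem \ref{thm1} and construct a sequence satisfying (A1)--(A4).
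In terms of $R=u+\ln n$ and $S=u-\ln n$, system \eqref{EQ} reads
\begin{equation}\label{RS}
R_t+nR_y=0,\qquad S_t-nS_y=0,\qquad n=e^{(R-S)/2}.
\end{equation}
As in Lax \cite{Lax}, the quantities $\alpha=\sqrt n\,R_y$ and $\alpha=\sqrt n\,S_y$
satisfy
\begin{equation}\label{Ric}
\dot\alpha=-\tfrac12\sqrt n\,\alpha^2
\end{equation}
along the respective characteristics. A Lipschitz solution on the line continues
as long as they remain bounded.

\smallskip
\noindent$\bullet$ \emph{Approximate solutions.}
Let $J_*=\min J_\pm$, and put
\[
R_*=\inf S_0+2\ln(J_*/2),\qquad S^*=\sup R_0-2\ln(J_*/2).
\]
Fix a small $\sigma>0$. To \emph{cut} $(R,S)$ at $(p,p')$ means to redefine it outside
$[p,p']$ as follows. For $y<p$ we put $S=S(p)$. We let $R$ be affine on
$[p-\sigma^2,p]$, with end values $\min(R_*,R(p))$ and $R(p)$, and constant further
left. For $y>p'$ we put $R=R(p')$. We let $S$ be affine on $[p',p'+\sigma^2]$, with
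end values $S(p')$ and $\max(S^*,S(p'))$, and constant further right.

Extend $R_0,S_0$ by constants, mollify them at scale $\sigma$, and cut at
$(\sigma^2,1-\sigma^2)$. Then solve \eqref{RS} on $\R$, cutting at
$(Y_-(t_i),Y_+(t_i))$ at each time $t_i=i\sigma$, $i\ge1$.

Both $R$ and $S$ stay uniformly bounded, with $R\le\sup R_0$ and $S\ge\inf S_0$.
So $n$ is bounded below and $n\le n^*$. A cut creates only nonnegative slopes.
Hence \eqref{Ric} gives
\[
\alpha\ge-A\sqrt{n^*}\big/\big(1-\tfrac12An^*t\big),
\]
and the construction reaches time $T$ with $R_y,S_y\ge-C$. Equation \eqref{Ric} also
gives $\alpha\le C/s$ on a characteristic that has not been cut during the preceding
time $s$. On $\Omega$ we thus have an exact Lipschitz solution, and
\begin{equation}\label{ny}
\|n_y\|_{L^2}^2\le\|n_y\|_{L^\infty}\|n_y\|_{L^1}\le\frac C{t-t_i}
\qquad(t_i<t\le t_{i+1}).
\end{equation}

\smallskip
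\noindent$\bullet$ \emph{The Bohm criterion.}
Along an $R$-characteristic, $\dot n=-n^2S_y\le C$. Let $C_1$ be large, and suppose
that $n(t,Y_-(t))\ge J_-(t)+C_1\sigma$ at some $t\in(t_i,t_{i+1}]$. Then
$n\ge J_-+\sigma$ on the backward $R$-characteristic through this point during
$[t_i,t]$. So this characteristic starts at least $\sigma(t-t_i)$ to the left of
$Y_-(t_i)$.

If $t=t_{i+1}$, it starts where the cut has made $n\le J_*/2$, which is impossible.
Thus $n(t_i,Y_-)\le J_-+C_1\sigma$ for every $i$. For intermediate $t$, it starts
where $n\le n(t_i,Y_-(t_i))$. The right edge is symmetric, and we conclude that
\begin{equation}\label{almost}
n(t,Y_\pm(t))\le J_\pm(t)+C_2\sigma\qquad(0\le t\le T).
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Compactness.}
A backward $R$-characteristic can leave $\Omega$ only through the left edge or at
$t=0$. Hence $|R_y|\le C/\min(t,y-Y_-)$, and likewise $|S_y|\le C/\min(t,Y_+-y)$.

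Fix $t_*>0$ and work near the left edge, for $t\ge t_*$. There $S_y$ is bounded.
So along an $R$-characteristic, $\Delta=n-J_-$ satisfies $|\dot\Delta|\le C$, and
$\frac d{dt}(y-Y_-)=\Delta$. Take a point where $|\Delta|>2C_2\sigma$, and follow the
characteristic backward for a time $c_0|\Delta|$, with $c_0$ small. During this time
$\Delta$ changes by less than half its value. If $\Delta<0$, the characteristic moves
away from the edge. If $\Delta>0$, it cannot meet the edge, by \eqref{almost}.
In both cases it is not cut, so $|R_y|\le C/|\Delta|$.

It follows that $\operatorname{sgn}(\Delta)\,(|\Delta|-2C_2\sigma)_+^2$ is uniformly
Lipschitz. Thus $(n,u)$ is within $O(\sigma)$ of a family that is bounded in $C^{1/2}$
on $\Omega\cap\{t\ge t_*\}$.

Define $X^\sigma$ on $\Omega$ by $X_y^\sigma=1/n$, $X^\sigma_t=u$ and
$X^\sigma(0,0)=X_0(0)$. Along a sequence $\sigma\to0$ it converges, in the sense of
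(A4), to a solution $X$ with the regularity stated in Theorem \ref{thm1}.
By \eqref{almost}, $X$ satisfies \eqref{Bohm}.

For large $C_3$, the functions $(1+C_3\sigma)X^\sigma$ satisfy (A1), (A2) and (A4).
Their residual in \eqref{EQ} is $O(\sigma)|n_y|$. By \eqref{ny}, its norm in $L^1L^2$
is $O(\sqrt\sigma)$, which is (A3).\qed

\begin{remark}\label{rem-restart}
Let $X$ be a $C^{1,1}$ solution that satisfies \eqref{Bohm} on $[0,t^\sharp]$, with
$t^\sharp>0$. Keep it up to time $t^\sharp$, cut at $(Y_-(t^\sharp),Y_+(t^\sharp))$,
and continue as above, with $R_*,S^*$ defined from the values at $t^\sharp$. All the
estimates apply to the concatenated functions on $[0,t^\sharp+s]$ for some $s>0$.
We obtain a continuation of $X$ that satisfies \eqref{Bohm} and (A1)--(A4).
\end{remark}

\end{document}
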